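\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Au}{\mathbb{A}_{\mathrm{u}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }

\begin{document}

\begin{center}
\textbf{Beurling regular variation and closed subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} The dichotomy and quantifier-weakening theorems of Bingham and Ostaszewski for Beurling regular variation are given a short common proof. The oscillation of the Beurling difference obeys a triangle inequality, so the points of uniform convergence, if there are any, form a closed subgroup. This replaces the Steinhaus subgroup theorem and the Heiberg-Seneta theory of subadditive functions. The Baire continuity theorem and shift-compactness are also avoided. The dichotomy is strengthened: the set of convergence need only be non-meagre, and need not be assumed to contain a non-meagre set with the Baire property.

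\begin{center}
\textsc{CONTENTS}
\end{center}

{\small 1. Introduction}

{\small 2. The auxiliary function}

{\small 3. Oscillation, uniformity}

{\small 4. Quantifier weakening}

{\small 5. Dichotomy}

{\small 6. Complements}

{\small References}

\section{Introduction}

This note revisits the paper [BinO3] of Bingham and Ostaszewski on Beurling moving averages. Its subject is the central result there, which says when a difference that converges on part of a group must converge on all of it, to a homomorphism. The result comes in two forms, dichotomy [BinO3, Th.~5] and quantifier weakening [BinO3, Th.~6], and we prove both. For Karamata theory see [BinGT] (cited as BGT); for the Beurling theory see [BinO1] and [Ost].

Throughout, $\varphi:(0,\infty)\to(0,\infty)$ is \textit{self-equivarying}, $\varphi\in SE$, with index $\rho\geq0$. Thus $\varphi(x)=O(x)$ and, as $x\to\infty$,
\begin{equation}
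\eta_x(t):=\frac{\varphi(x+t\varphi(x))}{\varphi(x)}\to\eta(t):=1+\rho t
\quad\text{locally uniformly in }t\geq0. \tag{$SE$}
\end{equation}
(For the form of $\eta$, which is part of the setting of [BinO3], see [Ost], [BinO2].) The case $\rho=0$ is that of \textit{self-neglecting} $\varphi$, understood in the usual sense of BGT \S2.11: $\varphi(x)=o(x)$, and the convergence is locally uniform on $\R$ (cf. Remark 2 in \S6). We do not assume that $\varphi$ is measurable or Baire (has the Baire property).

The \textit{Popa group} [Pop] is the interval $\G:=\{t:\eta(t)>0\}$ under
\[
s\circ t:=s+t\eta(s)=s+t+\rho st .
\]
Its identity is $0$, and $t^{-1}$ will denote the group inverse. The map
\[
\tau(t):=\rho^{-1}\log(1+\rho t)\quad(\rho>0),\qquad \tau(t):=t\quad(\rho=0)
\]
is an isomorphism of topological groups from $\G$ onto $(\R,+)$.

For $h:\R\to\R$ put
\[
D(x,t):=h(x+t\varphi(x))-h(x),
\]
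and write $(x,s)\to(\infty,t)$ when $x\to\infty$ and $s\to t$ jointly. The sets of pointwise and of uniform convergence are
\begin{align*}
\A&:=\{t\in\G: K(t):=\lim\nolimits_{x\to\infty}D(x,t)\text{ exists and is finite}\},\\
\Au&:=\{t\in\G: \lim\nolimits_{(x,s)\to(\infty,t)}D(x,s)\text{ exists and is finite}\}\subseteq\A .
\end{align*}
Our $\G$, $\A$, $\Au$ are the $\G_+^\rho$, $\A^\varphi$, $\Au$ of [BinO3, \S5]. The conclusion sought is that the kernel $K$ is regular:
\begin{equation}
\A=\Au=\G,\quad\text{and}\quad K=c\tau\ \text{ for some }c\in\R. \tag{$RK$}
\end{equation}
The dichotomy theorem gives this when $h$ is Baire and $\A$ contains a non-meagre Baire set. The quantifier-weakening theorem gives it for arbitrary $h$ when $\rho>0$ and $\Au$ is dense. The latter is phrased in terms of
\[
H^\dagger(t):=\lim_{\delta\downarrow0}\limsup_{x\to\infty}\sup_{t\leq s<t+\delta}D(x,s),
\]
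which equals $K(t)$ for $t\in\Au$, by the definition of $\Au$.

In [BinO3] the two theorems are proved by different methods, after a common study of uniformity (\S5 there). Dichotomy uses the Steinhaus sum and subgroup theorems, and imports the uniform convergence argument of [BinO1]. That argument rests in turn on the Baire continuity theorem and on shift-compactness, in the form of the Affine Two-sets Lemma (which is used again in [BinO6, Th.~3]). Quantifier weakening uses subadditivity of $H^\dagger$, a Heiberg-Seneta condition, and the linearity theorem [BinO4, Th.~1]. The subadditive approach is taken further in [BinO5].

Here we work instead with the \textit{oscillation} of $D$. It is non-negative, is upper semicontinuous whatever $h$ may be, and vanishes exactly on $\Au$. One inequality then shows that $\Au$, if non-empty, is a \textit{closed} subgroup (\S3). Quantifier weakening is immediate (\S4), and dichotomy needs only the additional fact that $0\in\Au$ (\S5). The whole proof is in \S\S2--5, and uses only elementary real analysis and Baire's category theorem. In \S6 the same tools give Theorems 4 and 9 of [BinO3], in stronger forms, and the version for moving averages.

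Several ingredients are borrowed. The partition in Lemma 1 is Bloom's [Blo]. The cocycle identity $(C)$, the subgroup property of $\Au$, and the transfer of uniformity from $0$ to $\A$ are in [BinO3, \S\S3, 5]. The closure argument is a relative of the classical fact that a subadditive function which vanishes and is continuous at $0$ is continuous ([HilP]; cf. [BinO4, Th.~0]). Proposition 2 adapts the overlapping-sets proof of the Uniform Convergence Theorem ([CsiE], BGT \S1.2; for its affine form see [BinO1]). Each of these steps is proved below.

\section{The auxiliary function}

Everything we need about $\varphi$ is contained in the following lemma.

\hd{Lemma 1.} \textit{For $t\in\G$, as $(x,s)\to(\infty,t)$,}
\[
x+s\varphi(x)\to\infty\qquad\textit{and}\qquad\eta_x(s)\to\eta(t).
\]

\pf For $\rho=0$ this holds by definition. For $\rho>0$ it is enough to show that $\varphi(x)/x\to\rho$. For then $y:=x+s\varphi(x)$ satisfies $y/x\to\eta(t)>0$, and $\varphi(y)/\varphi(x)\sim y/x$.

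Choose $x_0$ with $\eta_x(1)\geq1$ for $x\geq x_0$, and put $x_{n+1}:=x_n+\varphi(x_n)$. The steps $\varphi(x_n)$ are non-decreasing, so $x_n\uparrow\infty$. Since
\[
\frac{\varphi(x_{n+1})-\varphi(x_n)}{x_{n+1}-x_n}=\eta_{x_n}(1)-1\to\rho,
\]
the Stolz-Ces\`aro theorem gives $\varphi(x_n)/x_n\to\rho$. So for $x=x_n+s\varphi(x_n)$, uniformly in $s\in[0,1]$,
\[
\frac{\varphi(x)}{x}=\frac{\eta_{x_n}(s)}{s+x_n/\varphi(x_n)}\to\frac{1+\rho s}{s+1/\rho}=\rho.\qquad\square
\]

\section{Oscillation, uniformity}

In this section and the next, $h$ is arbitrary. If $y=x+s\varphi(x)>0$, then $y+b\varphi(y)=x+(s+b\eta_x(s))\varphi(x)$ for any $b$. This gives the cocycle identity
\begin{equation}
D(x,s+b\eta_x(s))=D(x,s)+D(y,b)\qquad(y=x+s\varphi(x)). \tag{$C$}
\end{equation}

\hd{Definition.} The \textit{oscillation} at $t\in\G$ is
\[
\omega(t):=\inf_{\delta>0}\ \operatorname{diam}\{D(x,s):x>1/\delta,\ |s-t|<\delta\}\in[0,\infty].
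\]
By Cauchy's criterion, $\Au=\{t:\omega(t)=0\}$. Also $\omega$ is upper semicontinuous: if $\delta$ witnesses $\omega(t)<\lambda$, then $\delta/2$ witnesses $\omega(t')<\lambda$ for $|t'-t|<\delta/2$.

\hd{Lemma 2 (Triangle inequality).} \textit{For $a,b\in\G$,}
\[
\omega(a\circ b^{-1})\leq\omega(a)+\omega(b).
\]

\pf Put $t:=a\circ b^{-1}$, so that $t+b\eta(t)=a$, and let $(x,s)\to(\infty,t)$. By $(C)$,
\[
D(x,s)=D(x,s+b\eta_x(s))-D(y,b).
\]
By Lemma 1, the arguments on the right tend to $(\infty,a)$ and $(\infty,b)$ respectively. The oscillation of a difference is at most the sum of the oscillations. $\square$

\hd{Proposition 1 (Closed subgroup).} \textit{If $\Au\neq\emptyset$, then}

\noindent(i) \textit{$\Au$ is a closed subgroup of $\G$;}

\noindent(ii) $\A=\Au$;

\noindent(iii) \textit{$K:(\Au,\circ)\to(\R,+)$ is a continuous homomorphism.}

\pf (i) By Lemma 2 the zero set of $\omega$ is a subgroup; in particular $\omega(0)=0$. Suppose $a_n\in\Au$ and $a_n\to t\in\G$. Then $b_n:=a_n\circ t^{-1}\to0$ and $t=a_n\circ b_n^{-1}$. By Lemma 2 and upper semicontinuity,
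\[
\omega(t)\leq\limsup_n\,[\omega(a_n)+\omega(b_n)]\leq\omega(0)=0 .
\]

(ii) Let $t\in\A$ and $(x,s)\to(\infty,t)$. By $(C)$ and Lemma 1, since $0\in\Au$,
\[
D(x,s)=D(x,t)+D\Bigl(x+t\varphi(x),\frac{s-t}{\eta_x(t)}\Bigr)\to K(t)+K(0)=K(t).
\]

(iii) For $s,b\in\Au$, letting $x\to\infty$ in $(C)$ gives $K(s\circ b)=K(s)+K(b)$. Given $t\in\Au$ and $\eps>0$, there is $\delta>0$ with $|D(x,s)-K(t)|\leq\eps$ for $x>1/\delta$ and $|s-t|<\delta$. Letting $x\to\infty$ gives $|K(s)-K(t)|\leq\eps$ for all such $s$ in $\Au$. $\square$

\section{Quantifier weakening}

The next result contains [BinO3, Th.~6], and includes the case $\rho=0$.

\hd{Theorem 1 (Quantifier weakening).} \textit{For $\varphi\in SE$ and any $h$, if $\Au$ is dense in $\G$, or merely generates a dense subgroup, then $(RK)$ holds. In particular $H^\dagger=c\tau$ on $\G$.}

\pf By Prop.~1, $\Au$ is a closed dense subgroup, so $\Au=\A=\G$. Transported to $\R$ by $\tau$, the function $K$ is continuous and additive, hence linear. $\square$

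\hd{Remarks.} 1. Under $(RK)$ the convergence is uniform on compact subsets of $\G$. Indeed, if $x_n\to\infty$ and $t_n\to t\in\G$, then $D(x_n,t_n)$ and $K(t_n)$ both tend to $K(t)$.

\noindent 2. A subgroup of $\R$, and so of $\G$, is either cyclic or dense. So by Prop.~1(ii) and Theorem 1,
\begin{equation}
\text{if $0\in\Au$ and $\A$ is uncountable, then $(RK)$ holds.} \tag{$*$}
\end{equation}

\section{Dichotomy}

Below, \textit{negligible} means meagre when $h$ is Baire, and null when $h$ is measurable. A non-negligible set is not assumed to be Baire or measurable. The Baire case of the following contains [BinO3, Th.~5].

\hd{Theorem 2 (Dichotomy).} \textit{For $\varphi\in SE$ and $h$ Baire/measurable, either $\A$ is negligible or $(RK)$ holds.}

\bigskip

In view of $(*)$, only uniformity at the origin remains to be shown. We compare $D$ with rational constants rather than with $K$, so that no regularity of $K$ or of its domain is required. For $\eps>0$ put
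\[
S_\eps:=\bigcup\nolimits_{q\in\mathbb{Q}}\{t\in\G:|D(x,t)-q|<\eps\text{ for all large }x\}.
\]

\hd{Proposition 2 (Overlap).} \textit{If $h$ is Baire/measurable and $S_\eps$ is non-negligible, then}
\[
\limsup_{(x,s)\to(\infty,0)}|D(x,s)|\leq2\eps .
\]

\pf Take any $x_n\to\infty$ and $s_n\to0$. By Lemma 1, $y_n:=x_n+s_n\varphi(x_n)\to\infty$, and we may suppose all $y_n>0$. For $q\in\mathbb{Q}$ and $N\in\mathbb{N}$, the set
\[
B_{q,N}:=\bigcap\nolimits_{n\geq N}\{t\in\R:|D(x_n,t)-q|<\eps\text{ and }|D(y_n,t)-q|<\eps\}
\]
is Baire/measurable, because each $D(x,\cdot)$ is, up to an additive constant, $h$ composed with an affine bijection. These countably many sets cover $S_\eps$, so one of them, $B=B_{q,N}$, is non-negligible.

Put $\alpha_n(t):=s_n+t\eta_{x_n}(s_n)$. By Lemma 1 these affine maps tend to the identity, and so $B$ meets $\alpha_n(B)$ for all large $n$. Indeed, in the Baire case $B$ is co-meagre in some open interval $I$; then both sets are co-meagre in the open interval $I\cap\alpha_n(I)$, which is non-empty for large $n$. In the measure case choose a bounded interval $I$ such that $E:=B\cap I$ has $|E|>|I|/2$; then $|E|+|\alpha_n(E)|>|I\cup\alpha_n(I)|$ for large $n$.

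So for large $n\geq N$ there is $t_n\in B$ with $\alpha_n(t_n)\in B$. By $(C)$,
\[
|D(x_n,s_n)|=|D(x_n,\alpha_n(t_n))-D(y_n,t_n)|<2\eps,
\]
both terms being within $\eps$ of $q$. $\square$

\bigskip

\noindent\textit{Proof of Theorem 2.} Suppose that $\A$ is non-negligible, and so uncountable. Since $\A\subseteq S_\eps$ for every $\eps>0$, Prop.~2 gives $0\in\Au$. Now apply $(*)$. $\square$

\section{Complements}

We record three by-products. The first contains [BinO3, Th.~9].

\hd{Theorem 3 (Uniform boundedness).} \textit{For $\varphi\in SE$ and $h$ Baire/measurable, suppose $\limsup_{x\to\infty}|D(x,t)|<\infty$ for all $t$ in a non-negligible subset of $\G$. Then for every compact $C\subseteq\G$}
\[
\limsup_{x\to\infty}\ \sup_{t\in C}|D(x,t)|<\infty .
\]

\pf The given set is covered by $S_1,S_2,\ldots$, so $\omega(0)<\infty$ by Prop.~2. By Lemma 2 and upper semicontinuity, $\{t:\omega(t)<\infty\}$ is an open subgroup of the connected group $\G$, and so is all of $\G$. Thus $D$ is bounded near each $(\infty,t)$, and the result follows by compactness. $\square$

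\bigskip

The second contains [BinO3, Th.~4], where $\A$ is assumed co-meagre and $K$ upper semicontinuous on a co-meagre set.

\hd{Theorem 4 (One-sided condition).} \textit{For $\varphi\in SE$ and any $h$, if $H^\dagger(0)\leq0$ and $\A$ is uncountable, then $(RK)$ holds.}

\pf Given $\eps>0$, choose $\delta>0$ with $D(y,b)\leq\eps$ for $y>1/\delta$ and $0\leq b<\delta$. The graph of $K$ is an uncountable plane set, so it has a non-isolated point. Hence there are $a<a'$ in $\A$ with $|K(a)-K(a')|<\eps$ and $a'-a<\delta\eta(a)$. Fix $t\in(a,a')$ and let $(x,s)\to(\infty,t)$. By $(C)$,
\begin{align*}
D(x,s)-D(x,a)&=D\bigl(x+a\varphi(x),(s-a)/\eta_x(a)\bigr),\\
D(x,a')-D(x,s)&=D\bigl(x+s\varphi(x),(a'-s)/\eta_x(s)\bigr).
\end{align*}
On the right, the first arguments tend to $\infty$ and the second have limits in $(0,\delta)$. So eventually
\[
D(x,a')-\eps\leq D(x,s)\leq D(x,a)+\eps,
\]
whence $\omega(t)\leq3\eps$. By Lemma 2, $\omega(0)\leq2\omega(t)\leq6\eps$. So $0\in\Au$, and $(*)$ applies. $\square$

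\bigskip

The third allows a denominator, as in [BinO3, \S\S8, 9]. Let $\psi>0$ satisfy, for some $\gamma\in\R$,
\[
g_x(t):=\psi(x+t\varphi(x))/\psi(x)\to g(t):=e^{\gamma\tau(t)}\quad\text{locally uniformly on }\G .
\]

\hd{Theorem 5 (Moving averages).} \textit{Theorems 1 and 2 hold for
\[
D(x,t):=[h(x+t\varphi(x))-h(x)]/\psi(x),
\]
with $c\tau$ replaced by $c(g-1)$ when $\gamma\neq0$. In particular, for $\psi=\varphi$ the limit is a constant multiple of $t$.}

\pf The last term of $(C)$ becomes $g_x(s)D(y,b)$, and we check each use of $(C)$.

In Lemma 2 we may suppose $\omega(b)<\infty$. Then $D(y,b)$ is eventually bounded, so replacing $g_x(s)$ by $g(t)$ costs $o(1)$. Hence
\[
\omega(t)\leq\omega(a)+g(t)\omega(b)\qquad(t=a\circ b^{-1}).
\]
This suffices for Prop.~1(i), where $t$ is fixed. In Prop.~1(ii) the new factor converges and multiplies a term tending to $0$. In Prop.~2 it tends to $1$ and multiplies a term bounded by $|q|+\eps$, so the final estimate becomes $2\eps+o(1)$. In Prop.~1(iii) continuity is unaffected, and the equation becomes
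\[
K(s\circ b)=K(s)+g(s)K(b).
\]
For $\gamma=0$ conclude as before. For $\gamma\neq0$ use the standard symmetry argument (cf. BGT Ch.~3): as $s\circ1=1\circ s$,
\[
K(s)(g(1)-1)=K(1)(g(s)-1),
\]
and $g(1)\neq1$. Finally, $\psi=\varphi$ has $g=\eta$ and $\gamma=\rho$, by Lemma 1. $\square$

\hd{Remarks.} 1. Take $\varphi\equiv1$. For $h(x)=\sin2\pi x$ one has $\A=\Au=\mathbb{Z}$, so the closed subgroup may be proper. For $h=\mathbf{1}_{\mathbb{Q}}$ one has $\A=\mathbb{Q}$ and $\Au=\emptyset$, so $\A$ cannot replace $\Au$ in Theorem 1. A discontinuous additive $h$ has $\A=\R$ and $\Au=\emptyset$, so Theorem 2 needs some regularity of $h$.

\noindent 2. When $\rho=0$ it is necessary to read self-neglect in its usual two-sided sense. For $n\leq x<n+1$ put $\varphi(x):=(n+1-x)/(n+1)$ and $h(x):=n$. For $0\leq t<n+1$ we have $\eta_x(t)=1-t/(n+1)$ and $D(x,t)=0$. For $t<0$ and large $n$, however, $D(n,t)=-1$ and $D(n+\frac12,t)=0$. So $\eta_x\to1$ locally uniformly on $[0,\infty)$, yet $\A=[0,\infty)$ and the dichotomy fails. For $\rho>0$ the one-sided condition is enough, by Lemma 1.

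\noindent 3. The Tauberian statement [BinO3, Th.~2] is independent of the results above and is not treated here. It needs amendment when $\rho>0$. For $\varphi(x)=x$ and $H=\mathbf{1}_{(0,\infty)}$,
\[
\int F(-t)H(x+t\varphi(x))\,\mathrm{d}t=\int_{-\infty}^{1}F(u)\,\mathrm{d}u\qquad(x>0).
\]
This is less than $1$ for the standard Gaussian density, whose Fourier transform has no zeros, but equals $1$ for $F=\mathbf{1}_{[0,1]}$.

\bigskip

\begin{center}
\textbf{References}
\end{center}

\noindent[BinGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, \textsl{Regular variation}, 2nd ed., Cambridge University Press, 1989.

\noindent[BinO1] N. H. Bingham and A. J. Ostaszewski, Beurling slow and regular variation, \textsl{Trans. London Math. Soc.} \textbf{1} (2014), 29--56; see also arXiv:1301.5894 and arXiv:1307.5305.

\noindent[BinO2] N. H. Bingham and A. J. Ostaszewski, Cauchy's functional equation and extensions: Goldie's equation and inequality, the Go\l\c{a}b-Schinzel equation and Beurling's equation, \textsl{Aequationes Math.} \textbf{89} (2015), 1293--1310.

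\noindent[BinO3] N. H. Bingham and A. J. Ostaszewski, Beurling moving averages and approximate homomorphisms, \textsl{Indag. Math.} \textbf{27} (2016), 601--633; arXiv:1407.4093 (whose numbering is used here).

\noindent[BinO4] N. H. Bingham and A. J. Ostaszewski, Additivity, subadditivity and linearity: automatic continuity and quantifier weakening, arXiv:1405.3948.

\noindent[BinO5] N. H. Bingham and A. J. Ostaszewski, General regular variation, Popa groups and quantifier weakening, arXiv:1901.05996.

\noindent[BinO6] N. H. Bingham and A. J. Ostaszewski, Sequential regular variation: extensions of Kendall's theorem, arXiv:1901.07060.

\noindent[Blo] S. Bloom, A characterization of B-slowly varying functions, \textsl{Proc. Amer. Math. Soc.} \textbf{54} (1976), 243--250.

\noindent[CsiE] I. Csisz\'ar and P. Erd\H{o}s, On the function $g(t)=\limsup_{x\to\infty}(f(x+t)-f(x))$, \textsl{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{9} (1964), 603--606.

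\noindent[HilP] E. Hille and R. S. Phillips, \textsl{Functional analysis and semi-groups}, Amer. Math. Soc., 1957.

\noindent[Ost] A. J. Ostaszewski, Beurling regular variation, Bloom dichotomy, and the Go\l\c{a}b-Schinzel functional equation, \textsl{Aequationes Math.} \textbf{89} (2015), 725--744.

\noindent[Pop] C. G. Popa, Sur l'\'equation fonctionnelle $f[x+yf(x)]=f(x)f(y)$, \textsl{Ann. Polon. Math.} \textbf{17} (1965), 193--198.

\end{document}
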